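# Error Estimates without Stability Constants for Some Discontinuous Galerkin Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze hybrid discontinuous Galerkin (HDG) methods for first-order systems with Hermitian coefficients. The systems need not be definite, elliptic or well posed. For an imaginary stabilization parameter, we prove that the discrete error in a linear functional is at most the product of the projection errors of the primal and dual solutions. The constant is one, on every polytopal mesh and for every polynomial degree, and it is sharp. For self-adjoint problems, the bound holds with constant $41/\varepsilon$ for all real parameters outside a set of Cauchy measure $\varepsilon$. For divergence-form systems with bounded measurable coefficients, we remove all regularity assumptions and prove that the method is uniformly stable if and only if the problem is well posed.

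## 1 Introduction

The HDG methods of Cockburn, Gopalakrishnan and Lazarov [4] and the weak Galerkin (WG) methods of Wang and Ye [21] depend on a stabilization parameter. Hong and Xu [14] proved that, for the Poisson problem, both are stable uniformly in this parameter and in the mesh size. Their proofs use the Brezzi theory and rest on the positivity of the diffusion coefficient. Positivity is also the basis of the DG theory for Friedrichs systems [7].

Without positivity, the classical argument of Schatz [20] requires a sufficiently fine mesh; see [11] for HDG. For time-harmonic waves, imaginary stabilization gives unique solvability on all meshes [6, 8, 9, 16]. Recently Yue [22] obtained a mesh-independent stability constant for the Helmholtz equation on star-shaped domains. More general problems can be treated by the DPG method [10] or by Burman's primal–dual methods [1, 2]. The error bounds in these works contain a stability or regularity constant of the differential equation.

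For a positive definite problem, the conforming Galerkin method has an estimate with no such constant: the error in a functional is at most the product of the primal and dual best approximation errors. This fails for indefinite problems, because discrete and exact resonances differ. In this paper we show that HDG methods satisfy an estimate of this kind for all Hermitian systems.

We consider
$$
LU:=MU+\begin{pmatrix}Bu\\ B^*p\end{pmatrix}=F\quad\text{in }\Omega,\qquad U=\begin{pmatrix}p\\u\end{pmatrix}:\Omega\to\mathbb C^m\times\mathbb C^n. \tag{1.1}
$$
Here $\Omega\subset\mathbb R^d$ is a bounded Lipschitz polytope. The operator $B=\sum_jB_j\partial_j$ has arbitrary constant matrices $B_j\in\mathbb C^{m\times n}$, and $B^*=-\sum_jB_j^*\partial_j$. The matrix field $M\in L^\infty(\Omega)$ is Hermitian, and may be indefinite or singular.

The problem in [14] is the case $B=\nabla$, $M=\operatorname{diag}(c,0)$, $c>0$. Other cases are the Helmholtz, Maxwell, elasticity and Dirac equations, and equations with sign-changing coefficients or of mixed type. We prove three results.

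1. For imaginary stabilization, the product bound holds with constant one (Theorem 3.1). It requires only that the two solutions in question exist and have $L^2$ traces on the faces.
2. For elliptic $B$, the discrete and continuous inf-sup constants satisfy $\beta_h\gtrsim\beta^2$ and $\limsup_{h\to0}\beta_h\lesssim\beta$. The product bound then needs no regularity (Theorem 3.5).
3. For self-adjoint problems, the product bound holds for most real stabilization parameters (Theorem 5.1), though not for all.

The idea of controlling residuals by the stabilization and then arguing by duality is not new. It appears in [19] for Trefftz methods, in [5] for hyperbolic problems, and in general form in [1], the closest earlier work. In fact, for real coefficients, the real and imaginary parts of the scheme with imaginary parameter solve a primal–dual system of the type in [1]. That paper assumes $H^2$ regularity of the primal and dual problems, and its constants depend on this regularity. To our knowledge, the absolute constant, the equivalence for measurable coefficients and the result for real parameters are new.

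Section 2 fixes notation. Section 3 sets up the method and states the main results, and Section 4 derives convergence rates. Section 5 relates complex and real parameters. The main proofs are in Section 6, and a summary closes the paper.

## 2 Preliminaries

### 2.1 Discontinuous Galerkin notation

Inner products are linear in the first argument. Let $\mathcal T_h$ be a finite partition of $\Omega$ into Lipschitz polytopes $K$ of diameter $h_K\le h$. No shape condition is imposed. Each $\partial K$ is a union of flat faces $e$, and each face lies in $\partial\Omega$ or is shared by two elements.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We set $\langle\cdot,\cdot\rangle=\sum_K\langle\cdot,\cdot\rangle_{\partial K}$, with norm $\|\cdot\|_\partial$. A subscript $h$ on a differential operator means that it acts elementwise.

For a vector $\nu$ let $B_\nu=\sum_j\nu_jB_j$. With $n=n_K$ the outward normal, Green's formula is
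$$(Bv,q)_K=(v,B^*q)_K+\langle B_nv,q\rangle_{\partial K}.$$
Each face has a fixed unit normal $n_e$, which points outward on $\partial\Omega$. Let $P_e$ be the orthogonal projection of $\mathbb C^m$ onto $\operatorname{ran}B_{n_e}$. For a function $y$ on the faces, we put $y_K=(n_K\cdot n_e)y$ on $e\subset\partial K$.

Fix degrees $k,\ell\ge0$ with $|k-\ell|\le1$. Let $Q_h$ and $V_h$ consist of the piecewise polynomials of degrees $k$ and $\ell$, with values in $\mathbb C^m$ and $\mathbb C^n$. Then
$$B_hV_h\subset Q_h,\qquad B_h^*Q_h\subset V_h. \tag{2.1}$$
Let $\Pi$ denote the $L^2$ projection onto $X_h=Q_h\times V_h$ or onto either factor, and let $\Pi^\perp=I-\Pi$. Let $\Pi_e$ be the $L^2(e)$ projection onto polynomials of degree $\max(k,\ell)$.

### 2.2 Boundary conditions and solutions

On each boundary face we are given a subspace $R_e\subset\operatorname{ran}B_{n_e}$ and a number $\Lambda$ with $\operatorname{Im}\Lambda\ge0$. We impose
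$$B_nu\in R_e,\qquad p-\Lambda B_nu\perp R_e. \tag{2.2}$$
This includes Dirichlet ($R_e=\{0\}$), Neumann and impedance conditions. The *dual problem* has $\bar\Lambda$ in place of $\Lambda$. On interior faces we set $R_e=\operatorname{ran}B_{n_e}$.

Let $F\in L^2(\Omega)$. We call $U\in L^2(\Omega)$ a *solution with traces* if there are single-valued functions $w\in L^2(e;R_e)$ and $\hat p\in L^2(e;\operatorname{ran}B_{n_e})$ on all faces with two properties. First, $\hat p-\Lambda w\perp R_e$ on $\partial\Omega$. Second, for all piecewise smooth $V=(q,v)$,
$$(MU,V)+(u,B_h^*q)+(p,B_hv)+\langle w_K,q\rangle-\langle\hat p,B_nv\rangle=(F,V). \tag{2.3}$$
By Green's formula, every solution of (1.1), (2.2) that lies in $H^s(K)$ on each element, with $s>1/2$, is a solution with traces. Its traces are $w=B_{n_e}u$ and $\hat p=P_ep$.

## 3 Uniform Stability for HDG and WG Methods

### 3.1 Setting up the methods

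Let $\hat W_h$ consist of the functions that are $R_e$-valued polynomials of degree $\max(k,\ell)$ on each face. We write elements of $\tilde X_h=X_h\times\hat W_h$ as $\tilde U_h=(p_h,u_h,\hat w_h)$ and $\tilde V=(q,v,\hat y)$, and drop the tilde to denote the first two components. Define
$$b_h(\tilde V,r)=(B_hv,r)-\langle B_nv-\hat y_K,r\rangle=(v,B_h^*r)+\langle\hat y_K,r\rangle,$$
$$H(\tilde U_h,\tilde V)=(MU_h,V)+b_h(\tilde U_h,q)+\overline{b_h(\tilde V,p_h)}-\langle\Lambda\hat w_h,\hat y\rangle_{\partial\Omega}.$$

Choose a weight $t>0$ that is constant on each face of each element. Choose also elementwise constant positive weights $\sigma=\operatorname{diag}(\sigma_pI,\sigma_uI)$. Put
$$J\tilde V=\big(t^{1/2}(B_nv-\hat y_K),\ \sigma^{1/2}\Pi^\perp MV\big)\in Y:=L^2(\partial\mathcal T_h)^m\times L^2(\Omega)^{m+n}.$$
For $\omega\in\mathbb C$, the method is: find $\tilde U_h\in\tilde X_h$ such that
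$$A_\omega(\tilde U_h,\tilde V):=H(\tilde U_h,\tilde V)-\omega(J\tilde U_h,J\tilde V)_Y=(F,V)\qquad\forall\,\tilde V\in\tilde X_h. \tag{3.1}$$

The second component of $J$ vanishes if $MX_h\subset X_h$, for instance if $M$ is piecewise constant and $k=\ell$. Then (3.1) is the usual HDG method with parameter $\tau=\omega t$. For $B=\nabla$ we have $\hat w_h=\hat u_hn_e$, which gives the HDG scheme of [14].

With these trace spaces, the numerical flux $p_h\cdot n+\tau(u_h-\hat u_h)$ is single-valued. Hence $(p_h,u_h)$ also solves the WG scheme of [14] with $\eta=1/\tau$; see [3]. The results below therefore apply to that scheme as well.

### 3.2 The main results

For a solution with traces, define its projection error by
$$
\begin{aligned}
E(U)={}&\Big(\|t^{1/2}(w_K-B_n\Pi u)\|_\partial^2+\|\sigma^{1/2}\Pi^\perp M\Pi U\|^2\Big)^{1/2}\\
&+\Big(\|t^{-1/2}(\hat p-P_e\Pi p)\|_\partial^2+\|\sigma^{-1/2}\Pi^\perp U\|^2\Big)^{1/2}.
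\end{aligned}
$$
If $MX_h\subset X_h$, both volume terms are omitted.

**Theorem 3.1.** *Let $\omega=e^{i\theta}$ with $0<\theta<\pi$, and let $U$ be a solution with traces for the data $F$.*

1. *Problem (3.1) has a solution. It is unique if zero is the only solution with traces for $F=0$.*
2. *Every solution of (3.1) satisfies $\|J\tilde U_h\|_Y\le E(U)/\sin\theta$. If $U'$ is a solution with traces of the dual problem for the data $F'$, then*
$$|(\Pi U-U_h,F')|\le\frac{E(U)\,E(U')}{\sin\theta}. \tag{3.2}$$

The full error $(U-U_h,F')$ differs from $(\Pi U-U_h,F')$ by $(\Pi^\perp U,\Pi^\perp F')$, which is again a product of projection errors.

**Remark 3.2.** The constant one for $\omega=i$ is sharp. Take the single element $\Omega=(0,1)$, with $k=\ell=0$, $B=d/dx$, $M=\operatorname{diag}(1,0)$, Dirichlet conditions and $F=F'=(0,-2)$. Then $u=x(1-x)$ and $u_h=-i/t$. The two sides of (3.2) are $\frac2t(1+t^2/36)^{1/2}$ and $\frac2t(1+t/6)^2$, and their ratio tends to one as $t\to0$.

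**Remark 3.3.** Any first-order system $Bu+Cu=g$ with $C\in L^\infty$, symmetric or not, has the form (1.1). Take $M=\left(\begin{smallmatrix}0&C\\C^*&0\end{smallmatrix}\right)$, $F=(g,0)$, $\Lambda=0$ and $U=(0,u)$. In this case (3.1) is a primal–dual method.

Next we treat solutions without regularity, using the gradient-based spaces and scaling of [14].

**Assumption 3.4.** The mesh is a conforming shape-regular triangulation with $h\le1$. The matrix $B_\nu$ is injective for every real $\nu\ne0$, and $R_e=\{0\}$ on $\partial\Omega$. Moreover $\ell=k+1$, $t=h_K^{-1}$, $\sigma_p=1$ and $\sigma_u=h_K^2$.

Under this assumption, $\lesssim$ hides constants that depend only on $d$, $k$, $B$, $\|M\|_\infty$ and the shape regularity. Let $X=L^2(\Omega)^m\times H_0^1(\Omega)^n$ with its usual norm, and set
$$\mathcal A(U,V)=(MU,V)+(Bu,q)+(p,Bv),$$
$$\|\tilde V\|_h^2=\|V\|^2+\|\nabla_hv\|^2+\|h_K^{-1/2}(B_nv-\hat y_K)\|_\partial^2.$$
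Let $\beta$ be the inf-sup constant of $\mathcal A$ on $X$, and $\beta_h$ that of $A_\omega$ in the norm $\|\cdot\|_h$. Since $\mathcal A$ is Hermitian, the problem is well posed exactly when $\beta>0$.

A *weak solution* is a $U\in X$ with $\mathcal A(U,V)=(F,V)$ for all $V\in X$, where $F\in L^2$. It satisfies $B^*p\in L^2$, and we define
$$e(U)=\|\Pi^\perp p\|+\|\nabla_h\Pi^\perp u\|+\|h_K\Pi^\perp B^*p\|+\|\sigma^{1/2}\Pi^\perp F\|.$$
This quantity tends to zero with $h$, and it is $O(h^{k+1})$ for smooth $U$ and $F$. Let $Sv\in V_h\cap H^1_0(\Omega)^n$ be obtained from $v\in V_h$ by nodal averaging, and put $\mathcal S\tilde V=(q,Sv)\in X$.

**Theorem 3.5.** *Let Assumption 3.4 hold and let $\omega=e^{i\theta}$ with $0<\theta<\pi$.*

1. *On every mesh, $\beta_h\gtrsim\beta^2\sin\theta$. Conversely, $\limsup_{h\to0}\beta_h\lesssim\beta$.*
2. *Let $U$ and $U'$ be weak solutions for $F$ and $F'$, where $\beta=0$ is allowed. Then (3.1) has a solution, and every solution satisfies*
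$$\sup_{V\in X}\frac{|\mathcal A(U-\mathcal S\tilde U_h,V)|}{\|V\|_X}+\|J\tilde U_h\|_Y\lesssim\frac{e(U)}{\sin\theta}, \tag{3.3}$$
$$|(\Pi U-U_h,F')|\lesssim\frac{e(U)\,e(U')}{\sin\theta}. \tag{3.4}$$

Estimate (3.3) is a backward error bound. The function $\mathcal S\tilde U_h$ solves the differential equation exactly after a change of the data of size $e(U)$, however ill conditioned the equation is.

**Remark 3.6.** The power $\beta^2$ is sharp. Append to the Poisson system a scalar flux component with a zero row in $B$ and the equation $\varepsilon s(x)p_*=g_*$, where $s=\pm1$. Then $\beta=\varepsilon$ for small $\varepsilon$. On this component, $A_\omega$ equals $\varepsilon(sp_*,q_*)-\omega\varepsilon^2(\Pi^\perp sp_*,\Pi^\perp sq_*)$. Hence $\beta_h\le2\varepsilon^2$ if $s$ has mean zero and oscillates rapidly enough.

The next corollary excludes spurious eigenvalues near the real axis, even when there is essential spectrum. For related abstract results, see [13].

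**Corollary 3.7.** *Let Assumption 3.4 hold with $\omega=i$. Let $M_0,M_1$ be bounded Hermitian fields that map $X_h$ into itself. If (3.1) with $M=M_0-\lambda M_1$ is singular for some $\lambda\in\mathbb C$, then the continuous problem with $M=M_0-(\operatorname{Re}\lambda)M_1$ satisfies $\beta^2\lesssim\|M_1\|_\infty|\operatorname{Im}\lambda|$.*

**Proof.** A null vector shows that $\beta_h\le\|M_1\|_\infty|\operatorname{Im}\lambda|$ at $\operatorname{Re}\lambda$. Apply part 1 of Theorem 3.5. ∎

## 4 Uniform Error Estimates

### 4.1 Error estimates for functionals

**Theorem 4.1.** *Let $M$ be piecewise constant, $k=\ell$ and $\tau=i$. Let $U,U'$ be as in Theorem 3.1, and let all Sobolev norms be taken elementwise.*

1. *On shape-regular simplices with $d=2,3$, and for $1/2<s,s'\le k+1$,*
$$|(\Pi U-U_h,F')|\le C\Big(\frac h{k+1}\Big)^{s+s'-1}\|U\|_{H^s}\|U'\|_{H^{s'}}.$$
*Here $C$ depends only on $s$, $s'$, $B$ and the shape regularity.*

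2. *On simplices of arbitrary shape, in any dimension,*
$$|(\Pi U-U_h,F')|\le C\,|U|_{W^{k+1,\infty}}|U'|_{W^{k+1,\infty}}\sum_Kh_K^{2k+2}|\partial K|.$$
*Here $C$ depends only on $d$, $k$ and $B$. The sum is $O(h^{2k+1})$ whenever there are $O(h^{-d})$ elements.*

**Proof.** We have $E(U)\le C(B)\|\Pi^\perp U\|_\partial$. Melenk and Wurzer [18, Corollary 1.2] proved that
$$\|\Pi^\perp v\|_{L^2(\partial T)}\le C_s(k+1)^{1/2-s}\|v\|_{H^s(T)},\qquad s>1/2,$$
on the reference triangle or tetrahedron $T$. The Bramble–Hilbert lemma, scaling and (3.2) give part 1.

By affine invariance, the norm of $\Pi$ on $L^\infty(K)$ depends only on $d$ and $k$. Comparison with a Taylor polynomial gives $\|\Pi^\perp U\|_{L^\infty(K)}\le Ch_K^{k+1}|U|_{W^{k+1,\infty}(K)}$, and part 2 follows. ∎

Neither constant depends on $M$ or $\Omega$. For the Helmholtz equation, the wave number and the geometry enter only through the two solutions $U$ and $U'$. A resonance that neither solution excites has no effect on the bound.

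**Example 4.2.** Let $\Omega=(0,1)\times(0,a)$ with $a$ irrational, $B=\nabla$ and $M=\operatorname{diag}(1,-1,0)$. With Dirichlet conditions this is the boundary value problem for $u_{xx}-u_{yy}=f$. Its eigenfunctions are $\sin(j\pi x)\sin(l\pi y/a)$, with eigenvalues $\pi^2(l^2/a^2-j^2)\ne0$.

If $a$ is a Liouville number, no estimate $\|u\|\le C\|f\|_{H^N}$ holds for any $N$. Still, if $f$ is a finite sum of eigenfunctions, every sine coefficient of $u_h$ converges with order $2k+1$ on all triangulations with $O(h^{-2})$ elements.

### 4.2 Error estimates in the energy norm

The conditioning of the problem enters only when we pass from the residual to a norm of the error. Put
$$\mathrm{err}=\|U-U_h\|+\|\nabla_h(u-u_h)\|+\|J\tilde U_h\|_Y.$$

**Theorem 4.3.** *Let Assumption 3.4 hold, with $\omega=i$ and $\beta>0$.*

1. *On every mesh, $\mathrm{err}\lesssim\beta^{-1}e(U)$.*
2. *Suppose that $\mathcal A(U,V)-(c_0u,v)$ has inf-sup constant $\beta_0>0$ for some $c_0$ with $\|c_0\|_\infty\lesssim1$. Then*
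$$\mathrm{err}\lesssim\beta_0^{-1}(1+\eta_h)\,e(U),\qquad\eta_h=\sup_{0\ne f'\in V_h}\frac{e(U')}{\|f'\|},$$
*where $U'$ is the weak solution for $F'=(0,f')$.*

**Proof.** By (6.4) below, $\mathrm{err}\lesssim\|U-\mathcal S\tilde U_h\|_X+\|J\tilde U_h\|_Y$. Since $\beta\lesssim1$, part 1 follows from (3.3).

For part 2, estimate (3.3) gives $\beta_0\|U-\mathcal S\tilde U_h\|_X\lesssim e(U)+\|u-Su_h\|$. Write
$$u-Su_h=\Pi^\perp u+(\Pi u-u_h)+(u_h-Su_h).$$
The first and last terms are $\lesssim e(U)$ in $L^2$. The middle term is $\lesssim\eta_he(U)$, by (3.4) with $f'=\Pi u-u_h$. ∎

Part 2 is the estimate of Schatz [20], without the requirement that $\eta_h$ be small.

## 5 Relationship between Complex and Real Stabilization Parameters

For real $\omega$ and $\Lambda$, the matrix of (3.1) is Hermitian. It is real symmetric for real coefficients, as in the standard HDG method. Let $\mu$ be the Cauchy probability measure $d\omega/(\pi(1+\omega^2))$ on $\mathbb R$.

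**Theorem 5.1.** *Let $\Lambda$ be real, and let $U,U'$ be as in Theorem 3.1. Assume that zero is the only solution with traces for $F=0$. Then (3.1) is singular for at most finitely many real $\omega$. For every $\varepsilon\in(0,1)$,*
$$|(\Pi U-U_h,F')|\le\frac{41}{\varepsilon}E(U)E(U')$$
*for all real $\omega$ outside a set of $\mu$-measure at most $\varepsilon$. Under Assumption 3.4 with $\beta>0$, the same holds for weak solutions with $Ce(U)e(U')$ in place of $E(U)E(U')$.*

The exceptional set depends on the mesh and the data. Consider a sequence of meshes with $h=2^{-j}$, and take $\varepsilon=j^{-2}$. By the Borel–Cantelli lemma, for almost every real $\omega$ the Hermitian method eventually satisfies the bounds of Theorem 4.1 up to a factor $C|\log h|^2$.

The exceptional set cannot be removed, however fine the mesh.

**Proposition 5.2.** *Let $\Omega=(0,1)^d$, $B=\nabla$, $M=\operatorname{diag}(I,\lambda)$, $k=\ell$ and $\tau=1$, with Dirichlet conditions. For every triangulation with rational vertices, there is a $\lambda>0$ such that the Helmholtz problem is well posed but (3.1) has no solution for some $F=(0,f)$.*

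**Proof.** Define the weak gradient $G\tilde V\in Q_h$ by $(G\tilde V,r)=b_h(\tilde V,r)$ for $r\in Q_h$. After elimination of $p_h$, the scheme reads
$$(G\tilde U_h,G\tilde V)+(J\tilde U_h,J\tilde V)_Y-\lambda(u_h,v)=-(f,v).$$
The first two terms form a positive definite form on $V_h\times\hat W_h$. Hence there is a discrete eigenvalue $\lambda>0$, and there is no solution when $f$ is its eigenfunction.

In suitable bases all matrix entries are algebraic numbers, so $\lambda$ is algebraic. The Dirichlet eigenvalues of the cube are positive integer multiples of $\pi^2$, and are therefore transcendental. ∎

## 6 Analysis of the Methods

The proofs rest on one observation: the consistency error is controlled by $\|J\tilde V\|_Y$ alone. We first derive its consequences. In this section we omit the subscript $Y$.

### 6.1 An algebraic lemma

**Lemma 6.1.** *Suppose that $W,W'\in\tilde X_h$ and $g,g'\in Y$ satisfy, for all $\tilde V\in\tilde X_h$,*
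$$H(W,\tilde V)-(F,V)=(g,J\tilde V),\qquad\overline{H(\tilde V,W')}-(F',V)=(g',J\tilde V). \tag{6.1}$$
*Put $E=\|JW\|+\|g\|$ and $E'=\|JW'\|+\|g'\|$. Let $\omega=e^{i\theta}$ with $s=\sin\theta>0$. Then (3.1) is solvable, and every solution satisfies*
$$\|J\tilde U_h\|\le E/s,\qquad|(W-\tilde U_h,F')|\le EE'/s,$$
*where only the $X_h$ component is paired with $F'$. Solvability and the first bound use only the first identity in (6.1).*

**Proof.** Since $\operatorname{Im}\Lambda\ge0$, we have $\operatorname{Im}H(\tilde V,\tilde V)\le0$. Suppose that $A_\omega(\cdot,\tilde V)=0$. The imaginary part of $A_\omega(\tilde V,\tilde V)$ then gives $J\tilde V=0$. Hence $H(W,\tilde V)=0$, and $(F,V)=0$ by (6.1). So $F$ annihilates the kernel of the adjoint system, and (3.1) is solvable.

Let $\xi=W-\tilde U_h$, $y=J\xi$, $a=JW$ and $a'=JW'$. Set
$$\delta=g-\omega a,\quad\delta_-=g-\bar\omega a,\quad\delta'=g'-\omega a',\quad\delta'_-=g'-\bar\omega a'.$$
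The first two vectors have norm at most $E$, and the last two have norm at most $E'$. Also
$$2sa=-i(\delta_--\delta),\qquad 2sa'=-i(\delta'_--\delta').$$

By (6.1), $A_\omega(\xi,\tilde V)=(\delta,J\tilde V)$. Taking $\tilde V=\xi$ and imaginary parts gives $s\|y\|^2+\operatorname{Im}(\delta,y)\le0$. Therefore $\zeta=2sy-i\delta$ satisfies
$$\|\zeta\|^2=4s\big(s\|y\|^2+\operatorname{Im}(\delta,y)\big)+\|\delta\|^2\le E^2.$$
Now $2sJ\tilde U_h=2s(a-y)=-i\delta_--\zeta$, which proves the first bound.

The second identity in (6.1) gives
$$(\xi,F')=A_\omega(\xi,W')+\omega(y,a')-(y,g')=(\delta,a')-(y,\delta'_-). \tag{6.2}$$
Inserting the formulas for $a'$ and $y$, we obtain
$$2s(\xi,F')=i(\delta,\delta'_--\delta')-(i\delta+\zeta,\delta'_-)=-i(\delta,\delta')-(\zeta,\delta'_-).$$
The right side has modulus at most $2EE'$. ∎

### 6.2 Proof of Theorem 3.1

Take $W=(\Pi U,\Pi_ew)$. By (2.1) and the definitions of the projections,
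$$
\begin{aligned}
b_h(W,q)&=(u,B_h^*q)+\langle w_K,q\rangle,\\
\overline{b_h(\tilde V,\Pi p)}&=(p,B_hv)-\langle\Pi p,B_nv-\hat y_K\rangle,\\
(M\Pi U,V)&=(MU,V)-(\Pi^\perp U,\Pi^\perp MV),\\
\langle\Lambda\Pi_ew,\hat y\rangle_{\partial\Omega}&=\langle\hat p,\hat y\rangle_{\partial\Omega}=\langle\hat p,\hat y_K\rangle.
\end{aligned}
$$
The last line uses the boundary condition and the cancellation of the contributions from interior faces. Combining these identities with (2.3) yields
$$H(W,\tilde V)-(F,V)=\langle\hat p-P_e\Pi p,\,B_nv-\hat y_K\rangle-(\Pi^\perp U,\Pi^\perp MV). \tag{6.3}$$
This is the first identity in (6.1), with
$$g=\big(t^{-1/2}(\hat p-P_e\Pi p),\,-\sigma^{-1/2}\Pi^\perp U\big).$$
If $MX_h\subset X_h$, the second component of $g$ may be replaced by zero.

Since $B_n\Pi u-\Pi_ew_K=\Pi_e(B_n\Pi u-w_K)$, we have $\|JW\|+\|g\|\le E(U)$. The form $\overline{H(\tilde V,W')}$ is $H(W',\tilde V)$ with $\bar\Lambda$ in place of $\Lambda$. The same computation for $U'$ therefore gives the second identity in (6.1). Lemma 6.1 proves existence and part 2.

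For uniqueness, let $A_\omega(\tilde U_h,\cdot)=0$. Then $J\tilde U_h=0$ and $H(\tilde U_h,\cdot)=0$. The first relation says that $B_nu_h=(\hat w_h)_K$ and $MU_h\in X_h$. Thus $L_hU_h\in X_h$, and testing with $(q,v,0)$ gives $L_hU_h=0$.

Testing with $(0,0,\hat y)$ shows that $P_ep_h$ is single-valued and that $p_h-\Lambda\hat w_h\perp R_e$ on $\partial\Omega$. So $U_h$ is a solution with traces for $F=0$. By hypothesis $U_h=0$, and then $\hat w_h=0$. ∎

### 6.3 Proof of Theorem 3.5

Because $B_{n_e}$ is injective, the jump of $v$ across a face is bounded pointwise by the values of $|B_nv-\hat y_K|$ on its two sides. On a boundary face the same holds for $v$ itself.

Nodal averaging satisfies [15, Theorem 2.2]
$$\|h_K^{-1}(v-Sv)\|^2+\|\nabla_h(v-Sv)\|^2\lesssim\sum_e\operatorname{diam}(e)^{-1}\|[v]\|_{L^2(e)}^2.$$
Together with the discrete trace inequality, this gives
$$\|h_K^{-1}(v-Sv)\|+\|\nabla_h(v-Sv)\|+\|h_K^{-1/2}(\hat y_K-B_nSv)\|_\partial\lesssim\|J\tilde V\|. \tag{6.4}$$
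In particular, $\|\tilde V\|_h$ is equivalent to $\|\mathcal S\tilde V\|_X+\|J\tilde V\|$.

For $Z=(r,z)\in X$, define $IZ=(\Pi Z,\Pi_eB_{n_e}z)$. The trace, inverse and Poincaré inequalities on each element, together with (2.1), give
$$\|IZ\|_h+\|\sigma^{-1/2}\Pi^\perp Z\|\lesssim\|Z\|_X,\qquad b_h(IZ,q)=(Bz,q)\quad\forall q\in Q_h. \tag{6.5}$$

**Lemma 6.2.** *For $\tilde V\in\tilde X_h$, $Z\in X$ and $|\omega|=1$,*
$$|A_\omega(\tilde V,IZ)-\mathcal A(\mathcal S\tilde V,Z)|\lesssim\|J\tilde V\|\,\|Z\|_X.$$

**Proof.** By (2.1) and (6.5), the difference equals
$$
\begin{aligned}
&-(\Pi^\perp MV,\Pi^\perp Z)+(M(V-\mathcal S\tilde V),Z)+(B_h(v-Sv),r)\\
&\qquad-\langle B_nv-\hat y_K,\Pi r\rangle-\omega(J\tilde V,JIZ).
\end{aligned}
$$
Each term is bounded as claimed, by (6.4), (6.5) and $\|h_K^{1/2}\Pi r\|_\partial\lesssim\|r\|$. ∎

The next lemma uses the technique of Gudi [12].

**Lemma 6.3.** *If $U$ is a weak solution for $F$, then $H(IU,\tilde V)-(F,V)=(g,J\tilde V)$ for some $g\in Y$ with $\|JIU\|+\|g\|\lesssim e(U)$.*

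**Proof.** We first bound $JIU$. Its face component is bounded by $\|h_K^{-1/2}B_n\Pi^\perp u\|_\partial\lesssim\|\nabla_h\Pi^\perp u\|$. For its volume component, write
$$M\Pi U=F-(Bu,B^*p)-M\Pi^\perp U,$$
and use $\|\Pi^\perp Bu\|\le\|B_h\Pi^\perp u\|$ and $\|\sigma^{-1/2}\Pi^\perp U\|\lesssim e(U)$. This gives $\|JIU\|\lesssim e(U)$.

Next, $(F,V)=(MU,V)+(Bu,q)+(B^*p,v)$, so (6.5) gives
$$H(IU,\tilde V)-(F,V)=-(\Pi^\perp U,\Pi^\perp MV)+R,$$
$$R=(\Pi p,B_hv)-\langle\Pi p,B_nv-\hat y_K\rangle-(B^*p,v).$$
The term $(\Pi^\perp U,\Pi^\perp MV)$ is $\lesssim e(U)\|J\tilde V\|$.

To estimate $R$, note that $(B^*p,Sv)=(p,BSv)=(\Pi p,BSv)$, because $BSv\in Q_h$. Subtracting this identity and applying Green's formula to $v-Sv$, we find
$$R=-(B_h^*\Pi^\perp p,\,v-Sv)+\langle\Pi p,\,\hat y_K-B_nSv\rangle.$$
The function $\hat y-B_{n_e}Sv$ vanishes on $\partial\Omega$. On an interior face it equals $B_{n_e}\chi$, with $|\chi|\lesssim|\hat y-B_{n_e}Sv|$. So the last term is $\sum_e\langle B_{n_e}^*[\Pi p],\chi\rangle_e$, summed over interior faces. By (6.4), we obtain $|R|\lesssim e(U)\|J\tilde V\|$ once we show that
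$$\|h_KB_h^*\Pi^\perp p\|^2+\sum_e\operatorname{diam}(e)\,\|B_{n_e}^*[\Pi p]\|^2_{L^2(e)}\lesssim e(U)^2. \tag{6.6}$$

On an element $K$, write $B^*\Pi^\perp p=\varrho+\Pi^\perp B^*p$, where $\varrho$ is a polynomial. With the element bubble $\phi_K$,
$$\|\varrho\|_K^2\lesssim(\varrho,\phi_K\varrho)_K=(\Pi^\perp p,B(\phi_K\varrho))_K-(\Pi^\perp B^*p,\phi_K\varrho)_K.$$
The inverse inequality now gives the bound for the first term in (6.6).

On an interior face, let $\phi$ be the face bubble times the usual extension of $B_{n_e}^*[\Pi p]$ to the two adjacent elements. Since $(p,B\phi)=(B^*p,\phi)$,
$$\|B_{n_e}^*[\Pi p]\|_{L^2(e)}^2\lesssim\langle B_{n_e}^*[\Pi p],\phi\rangle_e=-(\Pi^\perp p,B\phi)+(B_h^*\Pi^\perp p,\phi).$$
By scaling,
$$\|\phi\|+\operatorname{diam}(e)\|\nabla\phi\|\lesssim\operatorname{diam}(e)^{1/2}\|B_{n_e}^*[\Pi p]\|_{L^2(e)}.$$
Summing over the faces proves (6.6).

We have shown that $|H(IU,\tilde V)-(F,V)|\lesssim e(U)\|J\tilde V\|$. The Riesz theorem on the range of $J$ provides $g$. ∎

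**Proof of part 2.** Lemmas 6.1 and 6.3 give existence, estimate (3.4), and $\|J\tilde U_h\|\lesssim e(U)/\sin\theta$. For $Z\in X$, we have $A_\omega(\tilde U_h,IZ)=(F,\Pi Z)$. Hence, by Lemma 6.2,
$$|\mathcal A(U-\mathcal S\tilde U_h,Z)|\lesssim|(\Pi^\perp F,\Pi^\perp Z)|+\|J\tilde U_h\|\,\|Z\|_X.$$
With (6.5), this proves (3.3). ∎

**Proof of part 1.** Let $\|\tilde V\|_h=1$, and let $D$ be the dual norm of $A_\omega(\tilde V,\cdot)$. The imaginary part of $A_\omega(\tilde V,\tilde V)$ gives $\sin\theta\,\|J\tilde V\|^2\le D$. Lemma 6.2 and (6.5) give $\beta\|\mathcal S\tilde V\|_X\lesssim D+\|J\tilde V\|$. Since $\beta\lesssim1$, the norm equivalence after (6.4) yields
$$\beta\lesssim D+(D/\sin\theta)^{1/2}.$$
Therefore $D\gtrsim\beta^2\sin\theta$.

For the converse, let $U\in C_c^\infty(\Omega)^{m+n}$ and $F=LU$. As $h\to0$, we have $e(U)\to0$ and $\liminf\|IU\|_h\ge\|U\|_X$. By Lemma 6.3 and (6.4),
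$$A_\omega(IU,\tilde V)=(F,V)+o(1)\|\tilde V\|_h=\mathcal A(U,\mathcal S\tilde V)+o(1)\|\tilde V\|_h.$$
Thus $(\limsup\beta_h)\|U\|_X\lesssim\|\mathcal A(U,\cdot)\|_{X^*}$. Such functions $U$ are dense in $X$, and the claim follows. ∎

### 6.4 Proof of Theorem 5.1

The form $H$ is now Hermitian, so the two identities in (6.1) have the same form. They hold by (6.3) or by Lemma 6.3. We use the notation of Lemma 6.1.

For $\operatorname{Im}\omega>0$, the kernel of $A_\omega$ is $\{\tilde V:J\tilde V=0,\ H(\tilde V,\cdot)=0\}$. It does not depend on $\omega$, and it is trivial by Theorem 3.1 or 3.5. Hence $\det A_\omega$ is a nonzero polynomial in $\omega$, and $\tilde U_h$ is a rational function of $\omega$.

First let $F'=F$, and put $N(\omega)=(U_h,F)-H(W,W)$. Testing (3.1) with $\tilde U_h$ gives
$$\operatorname{Im}N=\operatorname{Im}\omega\,\|J\tilde U_h\|^2.$$
So $N$ is real on the real axis and has nonnegative imaginary part above it. By (6.1),
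$$(\xi,F)=-N(\omega)-(JW,g),\qquad|(JW,g)|\le E^2/4.$$
Lemma 6.1 then gives $|N(i)|\le5E^2/4$.

We now use the classical weak-type argument for such functions; compare [17]. For $\lambda>0$, the rational function $N/(N+i\lambda)$ is bounded by one in the upper half-plane. The Poisson formula at $i$, applied to its real part, gives
$$\int_{\mathbb R}\frac{N^2}{N^2+\lambda^2}\,d\mu=\operatorname{Re}\frac{N(i)}{N(i)+i\lambda}\le\frac{|N(i)|}\lambda.$$
The integrand is at least $1/2$ where $|N|\ge\lambda$. Consequently
$$\mu\big\{\omega:|(\xi,F)|>\lambda+E^2/4\big\}\le\frac{5E^2}{2\lambda}. \tag{6.7}$$

Now let $F'$ be general. If $E=0$, then $\xi=0$ whenever the system is nonsingular. If $E'=0$, then $(\xi,F')=0$ by (6.2), which also holds for real $\omega$. Otherwise we rescale so that $E=E'=1$.

The four data $F+i^jF'$, $j=0,\dots,3$, satisfy (6.1) with $W+i^jW'$ and $g+i^jg'$. For each of them, the quantity corresponding to $E$ is at most $2$. By (6.7), all four diagonal errors are at most $\lambda+1$ outside a set of measure $40/\lambda$.

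The error $(\xi,F')$ is sesquilinear in the primal and dual data. By polarization, $|(\xi,F')|\le\lambda+1$ outside the same set. Taking $\lambda=40/\varepsilon$ completes the proof. ∎

## 7 Summary

With a non-real stabilization parameter, HDG methods approximate functionals of solutions of Hermitian first-order systems with an explicit constant. This constant does not depend on the equation, the mesh or the polynomial degree. For self-adjoint problems, most real parameters give the same bound up to a fixed factor. For divergence-form systems with measurable coefficients, uniform discrete stability is equivalent to well-posedness.

The results have limits. A complex parameter doubles the number of real unknowns of a real problem. Coefficients that do not preserve $X_h$ require the additional element term in $J$. The constant one requires $L^2$ traces, and without them our constants depend on the degree and the shape regularity.
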